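\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Sco}{\overline{\mathcal S}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\At}{\widetilde A}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{def}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Friedrichs model with $L^2$ parameters]{The detectable subspace for the Friedrichs model with arbitrary square integrable parameters}
\author{Claude}
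\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the detectable subspace of the Friedrichs model $f\mapsto xf+\langle f,\phi\rangle\psi$ for every pair $\phi,\psi\in L^2(\R)$, with no condition on supports, Hardy classes, boundedness or smoothness. If a certain explicit function vanishes on a set of positive measure, then the defect number is infinite. Otherwise the undetectable vectors are parametrised by the kernel of a scalar Toeplitz operator, and the defect is the sum of the degrees of two inner functions and a term measuring the failure of an outer function to be rigid. A finite defect is the number of common zeros of the perturbation determinant and the Cauchy transform of $\ophi$. Under a logarithmic integrability condition on $\psi$, we show that the whole space is detectable for almost every complex coupling constant, unless $\phi$ lies in a Hardy space.
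\end{abstract}

\maketitle

\section{Introduction}

This paper gives a description of the detectable subspace of the Friedrichs model \cite{Fri48},
\begin{equation}\label{eq:model}
(Af)(x)=xf(x)+\langle f,\phi\rangle\psi(x),
\end{equation}
which is valid for all $\phi,\psi\in L^2=L^2(\R)$. The detectable subspace $\Sco$ was introduced in \cite{BHMNW09} in the setting of boundary triples for adjoint pairs of operators. It is generated by the solutions of the boundary value problems associated with the operator, and it limits what can be learnt from the Titchmarsh-Weyl function. Its codimension $\ind\Sc=\dim\Sc^\perp$ is called the defect number.

Until now the defect has been computed for special classes of parameters. Brown, Marletta, Naboko and Wood studied disjointly supported $\phi$ and $\psi$ in \cite{BMNW17}. In \cite{BMNW19} they found the defect when $\phi\in H_2^+$ and $\psi\in H_2^+$ is rational with simple poles, and when $\ophi,\psi\in H_2^+$. For other parameters in Hardy classes, Naboko and Wood \cite{NW20} (see also \cite[Section 9]{BMNW14}) obtained $\Sco$ from the canonical factorisation of the symbol of a Toeplitz operator. The general results of \cite{BMNW19} need additional integrability. They identify $\Sc^\perp$ with an eigenspace of a singular integral operator, give a sufficient condition for the defect to be infinite and, for bounded $\phi$ and $\psi\in C_0(\R)$, provide a Fredholm alternative in the coupling constant. The authors of that paper considered it unlikely that one description could cover all cases.

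We show that such a description exists. Let $\Phi$ be the Cauchy transform of $\ophi$, let $D$ be the perturbation determinant, and let $E\subseteq\R$ be the zero set of the boundary function $D_+-\psi\Phi_+$. If $|E|>0$, then the defect is infinite. If $|E|=0$, then
\begin{equation}\label{eq:intro}
\ind\Sc=\deg I_++\deg I_-+\dim\ker T_{\overline O/O}.
\end{equation}
Here $I_\pm$ is the greatest common inner divisor of $\Phi$ and $D$ in $\C_\pm$, $O$ is an outer function with an explicit modulus, and $T$ denotes a Toeplitz operator. In both cases we parametrise the space $\Sc^\perp$ itself (Theorems \ref{thm:main} and \ref{thm:defect}). A finite defect is the number of common zeros of $\Phi$ and $D$, real zeros included (Theorem \ref{thm:finite}), but in general the last term in \eqref{eq:intro} cannot be replaced by a count of zeros.

We then replace $\psi$ by $\alpha\psi$, $\alpha\in\C$. If $\phi\notin H_2^+\cup H_2^-$, a finite non-zero defect occurs only for a set of $\alpha$ of area zero. If also $\psi\log(2+|\psi|)\in L^2$, the defect is zero for almost every $\alpha$ (Theorem \ref{thm:alpha}). The exceptional set can have Hausdorff dimension arbitrarily close to $2$. This last theorem is the only place where a condition beyond $\phi,\psi\in L^2$ is used, and we have not been able to decide whether it is needed there.

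The starting point is to write the orthogonality relations as a jump problem for a single meromorphic function. Conditions of this kind are familiar from the theory of singular spectral subspaces (see \cite{KN11} and the references there). The difficulty for unbounded $\psi$ is that the problem involves Cauchy transforms of $L^1$ functions. We handle them with a weight from the theory of selfadjoint rank one perturbations of Clark \cite{Cla72} and Liaw and Treil \cite{LT09}.

Section \ref{sec:prelim} recalls the model and the function theory we need, and Section \ref{sec:cauchy} contains two lemmas on functions without a jump across $\R$. In Section \ref{sec:main} we determine $\Sco$. Section \ref{sec:alpha} is concerned with the coupling constant, and Section \ref{sec:inverse} identifies all models which share a given restricted resolvent.

\section{Preliminaries: the model and its detectable subspace}\label{sec:prelim}

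\subsection{The Friedrichs model}
For $f\in L^1+L^2$ and $z\in\C\setminus\R$ put
\[
\widehat f(z)=\int_\R\frac{f(t)}{t-z}\,dt,\qquad\text{and let}\qquad \Phi=\widehat{\ophi},\quad D=1+\widehat{\psi\ophi}.
\]
We use the boundary triple of \cite{BHMNW09}; the facts in this subsection can be found in \cite[Sections 2 and 3]{BMNW19}. The maximal operator is defined on those $u\in L^2$ for which $xu-c_u\in L^2$ with some constant $c_u$. It and the trace operators are given by
\[
\At^*u=xu-c_u+\langle u,\phi\rangle\psi,\qquad
\Gamma_1u=\lim_{R\to\infty}\int_{-R}^Ru\,dx,\qquad \Gamma_2u=c_u .
\]
For $B\in\C$, the operator $A_B$ is the restriction of $\At^*$ to $\ker(\Gamma_1-B\Gamma_2)$. For non-real $\mu$ set
\begin{equation}\label{eq:umu}
u_\mu(x)=\frac{D(\mu)-\Phi(\mu)\psi(x)}{x-\mu},\qquad
M_B(\mu)=\Big[\pi i\sign(\Im\mu)-\frac{\widehat\psi(\mu)\Phi(\mu)}{D(\mu)}-B\Big]^{-1}.
\end{equation}
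If $D(\mu)\neq0$ and the Titchmarsh-Weyl function $M_B(\mu)$ is finite, then $\mu\in\rho(A_B)$, and $s_\mu=M_B(\mu)u_\mu/D(\mu)$ is the solution of
\[
(\At^*-\mu)s_\mu=0,\qquad (\Gamma_1-B\Gamma_2)s_\mu=1.
\]
The detectable subspace is the closed span of these solutions. For $B\neq\pm\pi i$ they exist for all $\mu$ outside a discrete subset of $\C\setminus\R$, so
\begin{equation}\label{eq:S}
\Sco=\overline{\operatorname{Span}}\{u_\mu:\mu\in\C\setminus\R\}.
\end{equation}
As in \cite[Proposition 5.1]{BMNW19}, we work with the space \eqref{eq:S} throughout. Results for the adjoint problem follow by exchanging $\phi$ and $\psi$.

\subsection{Smirnov classes}
A function on a half-plane belongs to the Smirnov class if it is the quotient of a bounded analytic function by a bounded outer function. Let $\cN$ be the algebra of functions on $\C\setminus\R$ which belong to the Smirnov class in both half-planes. We write $F_\pm$ for the non-tangential boundary values of $F$ from $\C_\pm$, and $d\Pi=\pi^{-1}(1+x^2)^{-1}dx$. The Hardy spaces of $\C_\pm$ are denoted by $H_p^\pm$. The following facts are standard \cite{Gar07,Koo98}.
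\begin{enumerate}
\item[(N1)] If $F\in\cN$ is not identically zero in $\C_\pm$, then $\log|F_\pm|\in L^1(\Pi)$. In that half-plane $F$ has an inner-outer factorisation, and $\log|F|$ is majorised by the Poisson integral of $\log|F_\pm|$.
\item[(N2)] If $f\in L^1+L^2$, then $\widehat f\in\cN$, $\widehat f_+-\widehat f_-=2\pi if$, and $\widehat f(iy)\to0$ as $y\to\pm\infty$. If $f_n\to f$ in $L^1+L^2$, then $(\widehat{f_n})_\pm\to\widehat f_\pm$ in measure.
\item[(N3)] A Smirnov function with boundary values in $L^p$ belongs to the Hardy space $H_p^\pm$. In particular, $F\in\cN$ has $F_\pm\in L^2$ if and only if $F=\widehat f$ with $f\in L^2$, and then $\|F_+\|^2+\|F_-\|^2=4\pi^2\|f\|^2$.
\end{enumerate}
The degree of an inner function is the number of its zeros if it is a finite Blaschke product, and is infinite otherwise. For $U\in L^\infty$, the kernel of the Toeplitz operator with symbol $U$ is
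\[
\ker T_U=\{k\in H_2^+:Uk\in H_2^-\}.
\]

\section{Functions without a jump across the real axis}\label{sec:cauchy}

We need a replacement for (N3) which recognises the Cauchy transform of $\psi f$ when $\psi$ is unbounded.

\begin{definition}
A bounded positive function $v$ on $\R$ with $\log v\in L^1(\Pi)$ is called admissible for $\psi$ if
\begin{enumerate}
\item[(a)] $\|(\widehat{\psi f})_\pm\|_{L^2(v)}\le C\|f\|$ for all $f\in L^2$;
\item[(b)] the only $R\in\cN$ with $R_+=R_-\in L^2(v)$ is $R=0$.
\end{enumerate}
\end{definition}

By (N3), the weight $v=1$ is admissible if $\psi\in L^\infty$.

\begin{lemma}\label{lem:weight}
Let $\psi\in L^2$, $w=1+|\psi|^2$ and $m(z)=i\sign(\Im z)+\pi^{-1}\widehat{|\psi|^2}(z)$. Then
\begin{equation}\label{eq:v}
v=w/|m_+|^2
\end{equation}
is admissible for $\psi$.
\end{lemma}

\begin{remark}
The operator $V$ in the proof is a form of the Clark operator, and (a) is the corresponding two-weight inequality; see \cite{Cla72,LT09}. Property (b) is close to Sarason's results on rigid functions and Clark measures \cite[Chapter X]{Sar94}. We include a direct proof of both.
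\end{remark}

\begin{proof}
We have $m(\bar z)=\overline{m(z)}$, $\Im m\ge1$ in $\C_+$ and $\Im m_+=w$. Hence $0<v\le1/w\le1$, and $\log v\in L^1(\Pi)$ by (N1). The function $q=-1/m$ is bounded, maps $\C_+$ into itself and has $\Im q_+=v$. With $k_z(x)=(x-z)^{-1}$, the Herglotz representations of $m$ and $q$ give, for distinct non-real $z$ and $\zeta$,
\begin{equation}\label{eq:herglotz}
\frac1\pi\int k_zk_\zeta\,w\,dx=\frac{m(z)-m(\zeta)}{z-\zeta},\qquad
\frac1\pi\int k_zk_\zeta\,v\,dx=\frac{q(z)-q(\zeta)}{z-\zeta}.
\end{equation}
Since $m(z)m(\zeta)(q(z)-q(\zeta))=m(z)-m(\zeta)$, the map $k_z\mapsto m(z)k_z$ preserves inner products from $L^2(w)$ to $L^2(v)$. If $u\in L^2(w)$ and $\rho\in L^2(v)$, then $wu\in L^1+L^2$ and $v\rho\in L^2$. It follows from (N2) that the $k_z$ span dense subspaces of both spaces. So the map extends to a unitary operator $V:L^2(w)\to L^2(v)$. Moreover,
\begin{equation}\label{eq:clark}
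\frac1\pi(\widehat{wu})_\pm=m_\pm u-Vu,\qquad
\frac1\pi(\widehat{v\rho})_\pm=q_\pm\rho+V^{-1}\rho .
\end{equation}
Indeed, for $u=\rho=k_z$ these are the boundary values of \eqref{eq:herglotz} with respect to $\zeta$. They extend to all $u\in L^2(w)$ and $\rho\in L^2(v)$ by the continuity statement in (N2).

For (a), take $u=\psi f/w$, so that $\|u\|_{L^2(w)}\le\|f\|$. As $|m_\pm|^2v=w$, the first formula in \eqref{eq:clark} gives (a) with $C=2\pi$.

For (b), note that $qR\in\cN$ has boundary values in $L^2$, because $|q_\pm|^2\le v$, and that its jump across $\R$ is $2ivR_+$. By (N3), $qR=\pi^{-1}\widehat{vR_+}$. The second formula in \eqref{eq:clark}, with $\rho=R_+$, now gives $V^{-1}R_+=0$. Thus $R=0$.
\end{proof}

The next lemma is a variant of a theorem of Aleksandrov \cite{Ale81}. We shall use the inequality $\log(1+s^2)\le s$, $s\ge0$. By dominated convergence it implies that
\begin{equation}\label{eq:L1}
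\lim_{t\to\infty}t\int\log\big(1+|X|^2/t^2\big)\,d\Pi=0\qquad\text{for }X\in L^1(\Pi).
\end{equation}

\begin{lemma}\label{lem:const}
Let $h\in\cN$ and $h_+=h_-$. If
\[
\liminf_{t\to\infty}\ t\int\log\big(1+|h_+|^2/t^2\big)\,d\Pi=0,
\]
in particular if $h_+\in L^1(\Pi)$, then $h$ is constant.
\end{lemma}

\begin{proof}
Put $h^*(z)=\overline{h(\bar z)}$. Considering $(h+h^*)/2$ and $(h-h^*)/(2i)$, we may assume that $h_+$ is real. For non-real $z$, (N1) gives
\[
t\log|1\pm ih(z)/t|\le C_z\,t\int\log\big(1+h_+^2/t^2\big)\,d\Pi .
\]
The left hand side tends to $\mp\Im h(z)$ as $t\to\infty$. Hence $\Im h=0$, so $h$ is constant in each half-plane. The two constants agree because $h_+=h_-$.
\end{proof}

\section{Determining $\Sco$ for all $\phi,\psi\in L^2$}\label{sec:main}

Let $\phi,\psi\in L^2$ and fix an admissible weight $v$, for instance \eqref{eq:v}. By (N2), $D_+-D_-=\psi(\Phi_+-\Phi_-)$, so we may define
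\[
\Delta=D_+-\psi\Phi_+=D_--\psi\Phi_-,\qquad E=\{x\in\R:\Delta(x)=0\}.
\]
Since $D(iy)\to1$ as $y\to\pm\infty$, the function $D$ does not vanish identically in either half-plane. Let $I\in\cN$ be equal, in each half-plane, to the greatest common divisor of the inner factors of $\Phi$ and $D$. In a half-plane where $\Phi\equiv0$, this means the inner factor of $D$. Finally, put
\begin{equation}\label{eq:W}
W_\pm=|\Phi_\pm|^2+v|D_\pm|^2,\qquad W=W_++W_- .
\end{equation}
By (a), these weights belong to $L^1+L^\infty$. In particular,
\begin{equation}\label{eq:decay}
(1+|x|)^{-1}\in L^2(W).
\end{equation}
Their logarithms belong to $L^1(\Pi)$ by (N1). We denote by $O$ the outer function in $\C_+$ with $|O|^2=W$ on $\R$.

\subsection{The description of $\Sc^\perp$}

\begin{definition}
Let $\cX$ be the space of functions $h$, meromorphic in $\C\setminus\R$, such that
\[
Ih\in\cN,\qquad h_\pm\in L^2(W_\pm),\qquad h_+=h_-\ \text{ a.e.\ on }\R\setminus E,
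\]
with $\|h\|_\cX^2=\int(|h_+|^2W_++|h_-|^2W_-)\,dx$. Let $\cX_0\subseteq\cX$ consist of all $h\in\cN$ with $h_+=h_-\in L^2(W)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\phi,\psi\in L^2$. Then $g\in\Sc^\perp$ if and only if
\begin{equation}\label{eq:param}
\overline g=\frac1{2\pi i}\,(h_+\Phi_+-h_-\Phi_-)
\end{equation}
for some $h\in\cX$. The function $h$ is unique, it satisfies
\begin{equation}\label{eq:h}
h\Phi=\widehat{\overline g},\qquad hD=\widehat{\psi\overline g},
\end{equation}
and the norms $\|g\|$ and $\|h\|_\cX$ are equivalent.
\end{theorem}

\begin{remark}\label{rem:infty}
It follows from \eqref{eq:h} that $\cX$ does not depend on the choice of $v$, and that $h(iy)\to0$ as $y\to\pm\infty$ for every $h\in\cX$.
\end{remark}

\begin{proof}
Write $f=\overline g$. By \eqref{eq:umu}, $\langle u_\mu,g\rangle=D(\mu)\widehat f(\mu)-\Phi(\mu)\widehat{\psi f}(\mu)$. Therefore $g\in\Sc^\perp$ if and only if \eqref{eq:h} holds with some meromorphic function $h$. The definition of $\Delta$ shows that, for any $h$ with boundary values,
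\begin{equation}\label{eq:jump}
(hD)_+-(hD)_--\psi\big[(h\Phi)_+-(h\Phi)_-\big]=\Delta\,(h_+-h_-).
\end{equation}

Suppose that \eqref{eq:h} holds. In each half-plane $h$ is of bounded type. Since $h\Phi,hD\in\cN$, the inner denominator of $h$ divides the inner factors of both $\Phi$ and $D$. Hence $Ih\in\cN$. By (N3) and (a),
\[
4\pi^2\|f\|^2\le\|h\|_\cX^2=\sum_\pm\Big(\|\widehat f_\pm\|^2+\|(\widehat{\psi f})_\pm\|^2_{L^2(v)}\Big)\le C\|f\|^2 .
\]
By (N2) the left hand side of \eqref{eq:jump} vanishes, so $h_+=h_-$ off $E$. Thus $h\in\cX$, and \eqref{eq:param} is the jump of $h\Phi=\widehat f$.

Conversely, let $h\in\cX$ and define $f=\overline g$ by \eqref{eq:param}. The function $h\Phi=(Ih)(\Phi/I)$ belongs to $\cN$ and has boundary values in $L^2$. By (N3), $f\in L^2$ and $h\Phi=\widehat f$. In the same way $hD\in\cN$, with boundary values in $L^2(v)$. The right hand side of \eqref{eq:jump} vanishes, so the jump of $hD$ is $2\pi i\psi f$. It follows that $R=hD-\widehat{\psi f}\in\cN$ has $R_+=R_-$, and $R_+\in L^2(v)$ by (a). Now (b) gives $R=0$. This proves \eqref{eq:h}, which also shows that $h$ is determined by $g$.
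\end{proof}

\subsection{The defect number}

\begin{theorem}\label{thm:defect}
Let $\phi,\psi\in L^2$.
\begin{enumerate}
\item[(i)] If $|E|>0$, then $\ind\Sc=\infty$.
\item[(ii)] If $|E|=0$, then, with the unimodular symbol $U=I_-\overline O/(I_+O)$,
\begin{equation}\label{eq:toeplitz}
\Sc^\perp=\Big\{g:\ \overline g=\frac{\ophi\,k}{I_+O}\ \text{ for some }k\in\ker T_U\Big\}
\end{equation}
and
\begin{equation}\label{eq:defect}
\ind\Sc=\deg I_++\deg I_-+\dim\ker T_{\overline O/O}.
\end{equation}
\end{enumerate}
In particular, $\Sco=L^2$ if and only if $|E|=0$, the functions $\Phi$ and $D$ have no non-constant common inner divisor in either half-plane, and $T_{\overline O/O}$ is injective.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Part (i) was proved in \cite[Theorem 5.14]{BMNW19} under the assumption that $\phi,\psi\in L^4$, or that $\phi\in L^{2+\eps}$ and $\psi\in L^\infty$.
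\item After a conformal map to the disc, $O^2$ becomes an $H^1$ function. The operator $T_{\overline O/O}$ is injective exactly when this function is rigid, that is, determined up to a positive factor by its argument on the boundary \cite[Chapter X]{Sar94}.
\item If $\ophi,\psi\in H_2^+$, then $D=1$ and $\Phi=0$ in $\C_-$, and $D=1+\psi\Phi$ in $\C_+$. So $\Delta=1$, the $I_\pm$ are constant and $W\ge v$. By (b) the defect is zero, which is \cite[Theorem 5.10]{BMNW19}.
\end{enumerate}
\end{remark}

\begin{proof}
(i) Choose a compact set $K\subseteq E$ of positive measure and let $s=(2\pi)^{-1}\widehat{\chi_K}$. Then $s$ is analytic off $K$, non-constant and $O(1/z)$ at infinity, and $|\Im s|\le1/2$. Hence $h_0=s/(s+i)$ is analytic off $K$ and satisfies $|h_0(z)|\le C/(1+|z|)$. By \eqref{eq:decay}, the linearly independent functions $h_0,h_0^2,h_0^3,\dots$ belong to $\cX$.

(ii) Every $h\in\cX$ now has a single boundary function, and \eqref{eq:param} reads $\overline g=h\ophi$. The function $\overline O$ is the boundary value of an outer function in $\C_-$. By (N3), $h\in\cX$ means precisely that
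\[
k=hI_+O\in H_2^+\qquad\text{and}\qquad hI_-\overline O=Uk\in H_2^- .
\]
This proves \eqref{eq:toeplitz}. In the same way, $h\mapsto hO$ maps $\cX_0$ bijectively onto $\ker T_{\overline O/O}$.

Suppose that $I_+$ and $I_-$ are finite Blaschke products. The rational functions which vanish at infinity, and whose poles are zeros of $I$ of at least the same order, form a space of dimension $\deg I_++\deg I_-$. It is contained in $\cX$ by \eqref{eq:decay}, and it meets $\cX_0$ trivially. Subtracting from $h\in\cX$ its principal parts at the zeros of $I$ leaves an element of $\cX_0$. This gives \eqref{eq:defect}.

Suppose now that $\deg I_+=\infty$; the case $\deg I_-=\infty$ is symmetric. For $\lambda\in\C_+$ define
\[
h_\lambda(z)=\frac{1/I(z)-\overline{I(\lambda)}}{z-\bar\lambda}\quad(z\in\C_+),\qquad
h_\lambda(z)=\frac{\overline{I(\bar z)}-\overline{I(\lambda)}}{z-\bar\lambda}\quad(z\in\C_-).
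\]
Then $Ih_\lambda\in\cN$, and the two boundary values coincide and are bounded by $C_\lambda/(1+|x|)$. So $h_\lambda\in\cX$. In $\C_+$ the functions $Ih_\lambda$ are, up to a constant, the reproducing kernels of $H_2^+\ominus I_+H_2^+$. This space is infinite-dimensional, so both sides of \eqref{eq:defect} are infinite.
\end{proof}

\subsection{The case of finite defect}

For $\lambda\in\C$, let $\nu(\lambda)$ be the supremum of the integers $n\ge0$ such that $(x-\lambda)^{-n}\phi\in L^2$ and
\begin{equation}\label{eq:nu}
\int\frac{\ophi(x)\,dx}{(x-\lambda)^k}=0,\qquad
\delta_{k1}+\int\frac{\psi(x)\ophi(x)\,dx}{(x-\lambda)^k}=0\qquad(1\le k\le n).
\end{equation}
For non-real $\lambda$ this is the order of $\lambda$ as a common zero of $\Phi$ and $D$. We use the same terminology for real $\lambda$.

\begin{theorem}\label{thm:finite}
Let $\phi,\psi\in L^2$.
\begin{enumerate}
\item[(i)] The functions $(x-\bar\lambda)^{-k}\phi$, where $\lambda\in\C$ and $k$ is an integer with $1\le k\le\nu(\lambda)$, are linearly independent elements of $\Sc^\perp$. If the defect is finite, they form a basis. Thus $\ind\Sc$ is either infinite or equal to $\sum_{\lambda\in\C}\nu(\lambda)$.
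\item[(ii)] If $|r|^2/W\in L^1(\Pi)$ for some rational function $r\not\equiv0$, then
\[
\dim\ker T_{\overline O/O}=\sum_{\lambda\in\R}\nu(\lambda)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\phi\in H_2^+$, then $\Phi=0$ in $\C_+$. For every $\psi\in L^2$ we then have $\Delta=D_+\ne0$ a.e., and $I_+$ is the inner factor of $D$. In the situation of \cite[Theorem 5.6]{BMNW19}, $\psi$ is bounded and $D_+$ is rational, so (ii) applies with $v=1$ and $r=D_+$.
\end{remark}

\begin{proof}
We first show that $h=(z-\lambda)^{-n}$, $n\ge1$, belongs to $\cX$ if and only if $n\le\nu(\lambda)$. Either condition implies that $f=(x-\lambda)^{-n}\ophi\in L^2$. The identity
\[
\frac1{(t-z)(t-\lambda)^n}=\frac1{(z-\lambda)^n}\Big(\frac1{t-z}-\sum_{k=1}^n\frac{(z-\lambda)^{k-1}}{(t-\lambda)^k}\Big)
\]
shows that \eqref{eq:nu} is equivalent to $\widehat f=h\Phi$ and $\widehat{\psi f}=hD$. The claim and the first assertion of (i) therefore follow from Theorem \ref{thm:main}.

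Next, every rational $h\in\cX$ is a linear combination of these functions. Indeed, $h$ vanishes at infinity by Remark \ref{rem:infty}. Suppose that it has a pole of order $n$ at $\lambda$. If $\lambda\notin\R$, then $I$ vanishes to order at least $n$ at $\lambda$. If $\lambda\in\R$, then $|x-\lambda|^{-2n}W$ is integrable near $\lambda$. In both cases \eqref{eq:decay} gives $(z-\lambda)^{-k}\in\cX$ for $1\le k\le n$.

(i) Fix a non-real $\mu$ with $I(\mu)\ne0$. By \eqref{eq:decay}, the operator
\[
(Qh)(z)=\frac{h(z)-h(\mu)}{z-\mu}
\]
maps $\cX$ into itself. If $\dim\cX<\infty$, then $p(Q)=0$ for some non-zero polynomial $p$. Now $Q^jh$ differs from $(z-\mu)^{-j}h$ by a rational function. Hence $p\big((z-\mu)^{-1}\big)h$ is rational for each $h\in\cX$, and so is $h$.

(ii) After multiplying $r$ by a suitable rational function bounded on $\R$, we may assume that $r$ itself is bounded on $\R$. Let $h\in\cX_0$. Then $rh_+\in L^1(\Pi)$ by the Cauchy-Schwarz inequality. Subtract from $rh$ its principal parts at the poles of $r$. What remains is constant by Lemma \ref{lem:const}. Thus $rh$ lies in a fixed finite-dimensional space of rational functions. So $\cX_0$ is finite-dimensional and consists of rational functions, whose poles must be real. It is therefore spanned by the $(z-\lambda)^{-k}$ with $\lambda\in\R$ and $1\le k\le\nu(\lambda)$.
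\end{proof}

The following example shows that the last term in \eqref{eq:defect} cannot be simplified in general, even for bounded $\psi$.

\begin{example}\label{ex:rigid}
Let $W_0$ be a positive, locally integrable function which equals $1$ outside a bounded set, with $\log W_0\in L^1$. Multiplying it by a constant on an interval, we arrange that $\int\log W_0\,dx=0$. Let $O_0=\exp\big(\frac1{2\pi i}\widehat{\log W_0}\big)$ in $\C_+$, and in terms of its boundary values put
\[
\ophi=\frac{O_0}{x+i},\qquad \psi=\frac{x+i}{2\pi i}\Big(1-\frac{\overline{O_0}}{O_0}\Big).
\]
Then $\phi\in L^2$, $\psi\in L^2\cap L^\infty$ and $\ind\Sc=\dim\ker T_{\overline{O_0}/O_0}$.

In particular, let $\sigma$ be a singular continuous probability measure with compact support, and let $W_0$ be comparable to $(1+\widehat\sigma_+^{\,2})^{-1}$. Then $|E|=0$, the $I_\pm$ are constant and $\nu\equiv0$, but $\ind\Sc=\infty$.
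\end{example}

\begin{proof}
The function $O_0$ is outer, $|O_0|^2=W_0$ on $\R$, and $O_0(z)-1$ decays like $|z|^{-2}$. This gives the stated integrability of $\phi$ and $\psi$. By (N3),
\[
\Phi=\frac{2\pi i\,O_0}{z+i},\quad D=O_0\quad\text{in }\C_+,\qquad
\Phi=0,\quad D(z)=\overline{O_0(\bar z)}\quad\text{in }\C_- .
\]
Hence $\Delta=\overline{O_0}\neq0$ a.e.\ and the $I_\pm$ are constant. With $v=1$, the weight $W$ is comparable to $W_0$. So $\cX=\cX_0$, and $h\mapsto hO_0$ maps this space bijectively onto $\ker T_{\overline{O_0}/O_0}$.

In the special case, $\widehat\sigma_+=\widehat\sigma_-$ is real and $\widehat\sigma\in\cX_0$, so $\ind\Sc>0$. There are no non-real common zeros. Suppose that $\phi/(x-\lambda)\in L^2$ for some $\lambda\in\R$. The function $q=-1/(\widehat\sigma+i)$ satisfies $|q|^2\le\Im q\le1$ in $\C_+$ and $\Im q_+=(1+\widehat\sigma_+^{\,2})^{-1}$, so $\int(x-\lambda)^{-2}\,\Im q_+\,dx<\infty$. The Herglotz representation gives $\Im q(\lambda+iy)\le Cy$ and $|q'(\lambda+iy)|\le C$. Hence $q(\lambda+iy)\to0$ as $y\downarrow0$, and $|q(\lambda+iy)|\le Cy$. This contradicts $y|\widehat\sigma(\lambda+iy)|\to\sigma(\{\lambda\})=0$. Thus $\nu\equiv0$, and the defect is infinite by Theorem \ref{thm:finite}(i).
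\end{proof}

\section{Dependence on the coupling constant}\label{sec:alpha}

We now replace $\psi$ by $\alpha\psi$, $\alpha\in\C$, and mark the corresponding objects with a subscript $\alpha$. Thus $D_\alpha=1+\alpha\beta$, where $\beta=\widehat{\psi\ophi}$. Let $\phi\neq0$. If $\phi\in H_2^\pm$, let $N(\alpha)\in\{0,1,\dots,\infty\}$ be the number of zeros of $D_\alpha$ in $\C_\pm$, counted with multiplicity. If $\phi\notin H_2^+\cup H_2^-$, put $N(\alpha)=0$. ``Almost every $\alpha$'' refers to area measure.

\begin{theorem}\label{thm:alpha}
Let $\phi,\psi\in L^2$ and $\phi\ne0$.
\begin{enumerate}
\item[(i)] For almost every $\alpha$, the defect $\ind\Sc_\alpha$ is either $N(\alpha)$ or infinite.
\item[(ii)] If
\begin{equation}\label{eq:log}
\int_\R|\psi|^2\log^2(2+|\psi|)\,dx<\infty,
\end{equation}
then $\ind\Sc_\alpha=N(\alpha)$ for almost every $\alpha$. In particular, if $\phi\notin H_2^+\cup H_2^-$, then $\Sco_\alpha=L^2$ for almost every $\alpha$.
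\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite[Theorem 5.16]{BMNW19} it is shown, for bounded $\phi$ and $\psi\in C_0(\R)$ and under a further continuity assumption, that on each component of the complement of a certain curve the defect is either zero or a finite non-zero constant, apart from a discrete set. By (i), the second alternative can occur only if $\phi\in H_2^+\cup H_2^-$. Theorem \ref{thm:alpha} also applies on the curve, which may have positive area.
\item Condition \eqref{eq:log} holds if $\psi\in L^2\cap L^p$ for some $p\in(2,\infty]$. We do not know whether it can be omitted.
\end{enumerate}
\end{remark}

The proof of (ii) rests on the following averaging lemma.

\begin{lemma}\label{lem:average}
Let $\omega\in L^1(\Pi)$ be positive and let $b:\R\to\C$ be measurable. Then for almost every $\zeta\in\C$, each $h\in\cN$ with $h_+=h_-$ and
\[
X:=|h_+|^2\,|b-\zeta|^2/\omega\in L^1(\Pi)
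\]
is constant.
\end{lemma}

\begin{proof}
Put $Y_\zeta=\omega/|b-\zeta|^2$ and $J_s(\zeta)=s\int\log(1+Y_\zeta^2/s^2)\,d\Pi$. The integral of $\log(1+c^2|\zeta|^{-4})$ over the plane is $\pi^2c$ for $c>0$. Hence the integral of $J_s$ over the plane is $\pi^2\int\omega\,d\Pi$ for every $s>0$. By Fatou's lemma,
\[
c(\zeta):=\liminf_{s\to\infty,\ s\in\mathbb N}J_s(\zeta)<\infty
\]
for almost every $\zeta$. Fix such a $\zeta$. Then $b\neq\zeta$ a.e., so $|h_+|^2=XY_\zeta$. Let $\eps>0$ and $t=\eps s$. The inequality $1+xy\le(1+x^2)(1+y^2)$, with $x=X/(\eps t)$ and $y=Y_\zeta/s$, gives
\[
t\int\log\Big(1+\frac{|h_+|^2}{t^2}\Big)d\Pi\le t\int\log\Big(1+\frac{X^2}{\eps^2t^2}\Big)d\Pi+\eps J_s(\zeta).
\]
By \eqref{eq:L1}, the lower limit of the left hand side as $t\to\infty$ is at most $\eps c(\zeta)$. Since $\eps$ is arbitrary, Lemma \ref{lem:const} applies.
\end{proof}

We shall also use two published results. Rudin's extension of Frostman's theorem \cite{Rud67} states that, for a non-constant Smirnov function $F$, the inner factor of $F-\zeta$ is a Blaschke product for all $\zeta$ outside a set of logarithmic capacity zero. Maurey's factorisation theorem (\cite{Mau74}, see also \cite[Section III.H]{Woj91}) states that, for a bounded linear operator $T$ from a Hilbert space into $L^1(\Pi)$, there is a positive $\omega\in L^1(\Pi)$ such that $\int|Tf|^2\omega^{-1}d\Pi\le C\|f\|^2$ for all $f$.

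\begin{proof}[Proof of Theorem \ref{thm:alpha}]
{\bf 1. The sets $E_\alpha$.} Since $\Delta_\alpha=1+\alpha(\beta_+-\psi\Phi_+)$, these sets are pairwise disjoint. So $|E_\alpha|=0$ for all but countably many $\alpha$.

{\bf 2. The inner factors.} Consider a half-plane in which $\Phi\not\equiv0$. Let $\Theta$ be the inner factor of $\Phi$ there, and choose $z_0$ with $\Theta(z_0)\ne0$. Since $\alpha'D_\alpha-\alpha D_{\alpha'}=\alpha'-\alpha$, the functions $I_\alpha$ are pairwise coprime divisors of $\Theta$. Hence $\prod|I_\alpha(z_0)|\ge|\Theta(z_0)|$ for every finite set of $\alpha$, and only countably many $I_\alpha$ are non-constant in this half-plane.

On the other hand, $\Phi\equiv0$ in $\C_\pm$ if and only if $\phi\in H_2^\pm$. In that case $I_\alpha$ is the inner factor of $D_\alpha$, which by Rudin's theorem is a Blaschke product for almost every $\alpha$. Therefore, for almost every $\alpha$,
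\begin{equation}\label{eq:count}
\deg(I_\alpha)_++\deg(I_\alpha)_-=\sum_{\lambda\notin\R}\nu_\alpha(\lambda)=N(\alpha).
\end{equation}

{\bf 3. The real zeros.} For $L\in\mathbb N$ let
\[
Z_L=\Big\{\lambda\in[-L,L]:\ \Big\|\frac{\phi}{x-\lambda}\Big\|\le L,\ \int\frac{\ophi\,dx}{x-\lambda}=0\Big\},
\]
and on this set put $\beta(\lambda)=\int\psi\ophi\,(x-\lambda)^{-1}dx$. If $\nu_\alpha(\lambda)\ge1$ for a real $\lambda$, then $-1/\alpha\in\beta(Z_L)$ for some $L$. We show that $\beta(Z_L)$ has area zero.

For $\lambda\in Z_L$ we have $\Phi(z)=(z-\lambda)\int\ophi\,(x-\lambda)^{-1}(x-z)^{-1}dx$, so $|\Phi(\lambda+iy)|\le L\sqrt{\pi|y|}$. This inequality extends to the closure $K$ of $Z_L$. As $\Phi\not\equiv0$, (N1) gives $|K|=0$.

Partition $\R$ into intervals $J$ of length $\delta$, and put $\kappa_J(x)=\delta/(\delta+\dist(x,J))$. For $\lambda,\lambda'\in J$,
\[
\Big|\frac1{x-\lambda}-\frac1{x-\lambda'}\Big|\le2\kappa_J(x)\Big(\frac1{|x-\lambda|}+\frac1{|x-\lambda'|}\Big).
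\]
By the Cauchy-Schwarz inequality, $\beta(J\cap Z_L)$ has diameter at most $4L\|\kappa_J\psi\|$. So the outer area of $\beta(Z_L)$ is at most
\[
CL^2\int|\psi|^2\sum_{J\cap Z_L\ne\emptyset}\kappa_J^2\,dx .
\]
The sum is bounded by an absolute constant, and it tends to zero as $\delta\to0$ at every point outside $K$. By dominated convergence the area is zero. Together with \eqref{eq:count} and Theorem \ref{thm:finite}(i), this proves (i).

{\bf 4. The Toeplitz kernel.} Assume \eqref{eq:log}. For $s,t\ge0$ we have
\[
st\log(2+st)\le C\big(t^2+s^2\log^2(2+s)\big),
\]
as one sees by treating $t\le1+s^2$ and $t>1+s^2$ separately. Hence $\int|\psi f|\log(2+|\psi f|)\,dx$ is bounded for $f$ in the unit ball of $L^2$. By Zygmund's $L\log L$ inequality for the Hilbert transform \cite{Koo98}, the integrals of $|(\widehat{\psi f})_+|$ over intervals of length one are then uniformly bounded. So $f\mapsto(\widehat{\psi f})_+$ is a bounded operator from $L^2$ to $L^1(\Pi)$. Let $\omega$ be the function provided by Maurey's theorem.

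Let $\alpha\ne0$, $\zeta=-1/\alpha$, and let $h$ belong to the space $\cX_0$ of the pair $\phi,\alpha\psi$. By \eqref{eq:h}, $h(\beta-\zeta)=\widehat{\psi f}$ for some $f\in L^2$. Therefore $|h_+|^2|\beta_+-\zeta|^2/\omega\in L^1(\Pi)$. By Lemma \ref{lem:average} with $b=\beta_+$, for almost every $\alpha$ all such $h$ are constant, and hence zero by Remark \ref{rem:infty}. For these $\alpha$ the last term in \eqref{eq:defect} vanishes. Now (ii) follows from Step 1 and \eqref{eq:count}.
\end{proof}

On the scale of Hausdorff dimension, the bound on the exceptional set is optimal.

\begin{proposition}\label{prop:sharp}
For every $s<2$ there are a function $\phi\in L^2\cap L^\infty$ with $\phi\notin H_2^+\cup H_2^-$ and a continuous, compactly supported $\psi$ such that $\{\alpha:\ind\Sc_\alpha>0\}$ has Hausdorff dimension at least $s$.
\end{proposition}

\begin{proof}
Choose $\tau\in(1/4,1/2)$ with $\log4/\log(1/\tau)\ge s$, then $\rho\in(\tau^2,1/4)$, and then $\gamma>1/2$ with $\tau<\rho^\gamma$. Let $J_1,\dots,J_4$ be the closed intervals of length $\rho$ obtained by removing from $[0,1]$ three gaps of length $\ell=(1-4\rho)/3$. Iterating gives a Cantor set $Z$ of dimension $\log4/\log(1/\rho)$. Let $\mathcal J_n$ be the family of its $4^n$ intervals of generation $n$, and let $x_J$ be the left endpoint of $J$.

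{\bf 1. The function $\phi$.} Put $d(x)=\min(1,\dist(x,Z))$. Then $\log d\in L^1$, so there is an outer function $F$ in $\C_+$ with $|F|=d^\gamma/(1+x^2)$ on $\R$. Its boundary function is continuous off $Z$, since $\log|F|$ is locally Lipschitz there. Let $\ophi=F+\overline F/2$. Then $|\phi|$ is comparable to $|F|$, and $\phi\notin H_2^+\cup H_2^-$. For $\lambda\in Z$ we have $F/(x-\lambda)\in H_1^+\cap H_2^+$, because $\gamma>1/2$. Hence
\begin{equation}\label{eq:Zzero}
\frac{\phi}{x-\lambda}\in L^2,\qquad\int\frac{\ophi\,dx}{x-\lambda}=0\qquad(\lambda\in Z).
\end{equation}

{\bf 2. The function $\psi$.} Let $c_1,\dots,c_4$ be the numbers $0,1,i,1+i$. On the set $K=\bigcup_jJ_j\cup(\R\setminus(-\ell,1+\ell))$ let $\kappa$ equal $c_j$ on $J_j$ and zero elsewhere. For each $\eps>0$ there is a smooth function $b$, compactly supported in the first gap, such that $e=\widehat b-\kappa$ satisfies
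\begin{equation}\label{eq:approx}
|e(x)|+|e'(x)|\le\eps/(1+x^2)\qquad(x\in K).
\end{equation}
To see this, let $x_0$ be the midpoint of the gap. The map $\xi=1/(x-x_0)$ takes $K\cup\{\infty\}$ to five disjoint compact intervals, on which $\kappa/\xi^2$ can be approximated in $C^1$ by polynomials in $\xi$. So $\kappa$ is approximable, in the sense of \eqref{eq:approx}, by combinations of the $(x-x_0)^{-k}$ with $k\ge2$. Each of these is in turn approximable by a multiple of the Cauchy transform of the $(k-1)$-th derivative of a smooth approximate identity at $x_0$.

Define $\psi=0$ on $Z$, and off $Z$ by
\[
\psi\ophi=\sum_{n\ge0}\tau^n\sum_{J\in\mathcal J_n}b\big((x-x_J)/\rho^n\big).
\]
The terms have disjoint supports, and $d$ is comparable to $\rho^n$ on the supports of generation $n$. Since $\tau<\rho^\gamma$, the function $\psi$ is continuous and compactly supported.

{\bf 3. The exceptional set.} Let $\lambda\in Z$ have digits $j_0,j_1,\ldots\in\{1,2,3,4\}$. All the points $(\lambda-x_J)/\rho^n$, $J\in\mathcal J_n$, lie in $K$. Therefore
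\[
\beta(\lambda)=\int\frac{\psi\ophi\,dx}{x-\lambda}=\sum_{n\ge0}\tau^n\big(c_{j_n}+e_n(\lambda)\big),\qquad
e_n(\lambda)=\sum_{J\in\mathcal J_n}e\Big(\frac{\lambda-x_J}{\rho^n}\Big).
\]
The points $x_J/\rho^n$ are at least distance one apart, so $|e_n|\le C\eps$ by \eqref{eq:approx}.

Suppose that the digits of $\lambda,\lambda'\in Z$ first differ at index $k$, so that $|\lambda-\lambda'|\le\rho^k$. For $n<k$ the segments joining the corresponding rescaled points lie in $K$, which gives $|e_n(\lambda)-e_n(\lambda')|\le C\eps\rho^{k-n}$. Since $\rho<\tau$, we obtain
\[
|\beta(\lambda)-\beta(\lambda')|\ge\Big(1-\frac\tau{1-\tau}-C'\eps\Big)\tau^k ,
\]
where $C'$ depends only on $\rho$ and $\tau$. For small $\eps$ it follows that
\[
|\beta(\lambda)-\beta(\lambda')|\ge c\,|\lambda-\lambda'|^{\log\tau/\log\rho}
\]
with $c>0$. Hence $\beta(Z)$ has dimension at least $\log4/\log(1/\tau)\ge s$. If $\lambda\in Z$, $\beta(\lambda)\ne0$ and $\alpha=-1/\beta(\lambda)$, then $\nu_\alpha(\lambda)\ge1$ by \eqref{eq:Zzero}. So $\ind\Sc_\alpha>0$ by Theorem \ref{thm:finite}.
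\end{proof}

\section{Friedrichs model: what one restricted resolvent determines}\label{sec:inverse}

By \cite[Theorem 4.1]{BMNW19}, the resolvent restricted to $\Sco$ determines $M_B$. We finish by listing all models which are consistent with these data. By Theorem \ref{thm:main}, they are parametrised by $\cX$.

\begin{theorem}\label{thm:inverse}
Consider two models with parameters $(\phi,\psi,B)$ and $(\phi',\psi',B')$, where $\phi,\psi\ne0$ and $B,B'\ne\pm\pi i$. Let $\lambda\notin\R$ belong to both resolvent sets. The following are equivalent.
\begin{enumerate}
\item[(i)] The models have the same detectable subspace $\Sco$, and their resolvents at $\lambda$ agree on it.
\item[(ii)] $B'=B$, and there is a constant $c\ne0$ such that $\psi'=c\psi$ and $\bar c\phi'-\phi\in\Sc^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s_\mu$, $\mu\in\rho(A_B)\setminus\R$, be the solutions from Section \ref{sec:prelim} for the first model. The vectors $y_\mu=s_\mu-s_\lambda$ lie in the domain of $A_B$, and
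\[
y_\mu=(\mu-\lambda)(A_B-\lambda)^{-1}s_\mu .
\]
In particular, $\Sco$ is invariant under $(A_B-\lambda)^{-1}$. By \eqref{eq:umu}, $\|s_{it}\|\to0$ as $t\to\infty$, so the $y_\mu$ span a dense subspace of $\Sco$.

Assume (i). Then $y_\mu$ also lies in the domain of the second operator, and the two operators agree on it. The function $\Gamma_2y_\mu=M_B(\mu)-M_B(\lambda)$ is not identically zero, because $M_B$ has different limits at $\pm i\infty$. Hence $B'=B$. By density, $\langle u,\phi\rangle\psi=\langle u,\phi'\rangle\psi'$ for all $u\in\Sco$. Since $\langle u_\mu,\phi\rangle=\Phi(\mu)\not\equiv0$, this gives (ii).

Assume (ii). Rescaling $\phi'$ and $\psi'$ without changing the operator, we may take $c=1$. Let $h\in\cX$ correspond to $g=\phi'-\phi$. By \eqref{eq:h}, the second model has $\Phi'=(1+h)\Phi$ and $D'=(1+h)D$, where $1+h$ does not vanish identically in either half-plane. By \eqref{eq:umu} and \eqref{eq:S}, the models have the same detectable subspace and the same $M$-function. The two operators have a common domain and agree on its intersection with $\Sco$. As $\Sco$ is invariant under $(A_B-\lambda)^{-1}$, (i) follows.
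\end{proof}

\end{document}
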